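\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\fbar}{\overline{\mathbb{F}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\kk}{\mathcal{K}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\slg}{SL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{Nm}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\frob}{Frob}

\title{A Short Proof of the Larson--Vaintrob Bounds on Exceptional Primes
of Elliptic Curves over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

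\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number
field $K$, and let $N_E$ be the norm of its conductor. A prime $\ell$ is
\emph{exceptional} if the Galois action on $E[\ell]$ does not give all of
$\gl_2(\ff_\ell)$. Under the Generalized Riemann Hypothesis, Larson and
Vaintrob bounded both the largest exceptional prime and the product of the
exceptional primes in terms of $N_E$.

We give a short proof of their bounds under the same hypothesis. It uses no
theorem on rational points of modular curves, and it gives somewhat more:
every exceptional prime is $O_K(\log 2N_E)$, their product is
$O_K((\log 2N_E)^4)$, and both constants are effective.
\end{abstract}

\section{Introduction}

Fix a number field $K$, with absolute Galois group $G_K$, and an elliptic
curve $E/K$ that has no complex multiplication (CM) over $\bar K$. For each
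prime $\ell$, the $\ell$-torsion of $E$ affords a representation
\[\rho_{E,\ell}\colon G_K\to\gl(E[\ell])\simeq\gl_2(\ff_\ell).\]
We call $\ell$ \emph{exceptional} when $\rho_{E,\ell}$ is not onto. Serre
\cite{serre} proved that the exceptional primes are finite in number.

One would like to bound them in terms of $E$. Masser and W\"ustholz
\cite{mw} did so unconditionally, using the height of $E$. In terms of the
absolute norm $N_E$ of the conductor, Serre \cite{quelques} deduced from the
Generalized Riemann Hypothesis (GRH) a bound of order
$\log N_E\,(\log\log N_E)^3$ for $K=\qq$, and asked about other fields.
Larson and Vaintrob \cite[Theorems 1 and 2]{lv} answered his question. Let
$a_E$ be the number of primes of additive reduction. They showed under GRH
that, up to multiplicative and additive constants depending on $K$, the
largest exceptional prime and the product of the exceptional primes are at
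most
\begin{equation}\label{eq:lv}
\log N_E\qquad\text{and}\qquad 4^{a_E}(\log N_E)^{14}
\end{equation}
respectively. These constants are ineffective. They become effective if the
first bound is multiplied by $(\log\log N_E)^3$ and the second by
$(a_E+\log\log N_E)^6(\log\log N_E)^{36}$.

Serre had remarked \cite[Note 632.6]{oeuvres} that a device of Faltings
\cite{faltings} removes the $\log\log$ factor over $\qq$. Mayle and Wang
\cite{maylewang} carried this out with explicit constants, which were
improved by Chen and Swidinsky \cite{cs}. This approach relies on Mazur's
isogeny theorem. Rodrigues, Banerjee, Kishore and Mallick \cite{rbkm} extend
the part concerning normalizers of nonsplit Cartan subgroups to Galois number
fields, but treat reducible images only over certain real quadratic fields.
In another direction, \c{T}urca\c{s} \cite{turcas} derives a bound
independent of $E$ from the Bombieri--Lang conjecture. He also reports an
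announcement of such a bound by Alp\"oge, made without accompanying proofs.
We make no use of either.

The proof in \cite{lv} plays $\ell$ off against an auxiliary prime at which
the Galois image is suitably large. That prime has to be bounded, either by
the Mordell conjecture for modular curves or by a bootstrap. The proof also
imports from the companion paper \cite{lvdet} the theorem that, for large
$\ell$, a reducible $\rho_{E,\ell}$ resembles the representation of a CM
curve. The argument below needs none of these steps. It also does without
Merel's theorem \cite{merel}, without a lower bound for the projective image,
and without counting quadratic characters.

\medskip
\textit{\textbf{GRH for Dedekind zeta functions is assumed from here on.}}
\medskip

Here is an outline. Our main tool is Proposition~\ref{coset}. Suppose that on
a single coset of a subgroup of bounded index, the trace of $\rho_{E,\ell}$
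either vanishes or agrees with that of a fixed CM curve. The proposition then
bounds $\ell$ by a multiple of $\log 2N_E$, and it bounds a product of such
primes in the same stroke. An exceptional image that is absolutely
irreducible visibly has cosets of trace zero. For the other images, the
reduction of $E$ at one fixed prime leaves three possibilities. Two of them
supply a coset. In the third, the trace of Frobenius at a good prime nearly
determines the norm of that prime modulo $\ell$. There are far fewer traces
than primes, so many primes below $\ell$ must be bad, and this again bounds
$\ell$ by a multiple of $\log 2N_E$.

Several of these ideas are borrowed. Bounding $\ell$ by a small nonzero
difference of Frobenius traces is the method of \cite{quelques}.
Lemma~\ref{deviation} is a version for cosets of the Faltings--Serre lemma
used in \cite{maylewang}. The three possibilities are those of Momose
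\cite{momose}, and our proof of Lemma~\ref{types} condenses the method of
\cite{momose,david,lvdet}. The comparison with a CM curve comes from
\cite{lv}, and so does, in a different form, the averaging in
Section~\ref{sec:irred}. Handling $k$ primes together at a cost $C^k$ which
is then absorbed is also a known device; see for instance
\cite[\S4]{products}. What we add is the reduction of all cases but one to a
single statement about cosets, and the counting argument for the remaining
case.

\medskip
Let $N$ be the product of the distinct primes dividing $2N_E$. We write
$X\ll Y$ if $X\le cY$ for an effectively computable constant $c$. Unless
stated otherwise, $c$ depends only on $K$, and on $\epsilon>0$ where that
occurs.

\begin{thm}[proved in Section~\ref{sec:end}]\label{main}
Assume GRH, and let $E$ be an elliptic curve without CM over a number
field $K$. Then every exceptional prime $\ell$ satisfies
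\[\ell\ll\log N,\]
and the product of the exceptional primes satisfies
\[\prod\ell\ll(\log N)^4.\]
\end{thm}

As $N\le 2N_E$, this contains both bounds in \eqref{eq:lv} and both of their
effective variants. We do not work out how the constants vary with $K$, a
question taken up in the last section of~\cite{lv}.

\section{Images of the Galois Representations}

We use the following standard facts freely. The determinant of
$\rho_{E,\ell}$ is the mod-$\ell$ cyclotomic character $\chi_\ell$. At a
prime $v\nmid\ell$ of good reduction, the Tate module $T_\ell E$ is
unramified. The trace of an arithmetic Frobenius element $\frob_v$ on it is
an integer $a_v(E)$, independent of $\ell$, with
$|a_v(E)|\le2\sqrt{\nm v}$.

\begin{defi}
A prime $\ell$ is \emph{reducible} if the $G_K$-module
$E[\ell]\otimes\fbar_\ell$ is reducible. Its Jordan--H\"older factors are then
two characters $\psi$ and $\chi_\ell\psi^{-1}$, which we call its
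\emph{constituents}.
\end{defi}

\begin{lm}[Dickson]\label{dickson}
Let $\ell\ge7$, and let $G\subset\gl_2(\ff_\ell)$ be an absolutely
irreducible subgroup not containing $\slg_2(\ff_\ell)$. Then either $G$ lies
in the normalizer of a Cartan subgroup without lying in that Cartan subgroup,
or the image of $G$ in $\pgl_2(\ff_\ell)$ is isomorphic to $A_4$, $S_4$ or
$A_5$.
\end{lm}
\begin{proof}
See \cite[\S\S2.4--2.6]{serre}.
\end{proof}

The absence of CM enters only through the next theorem, for which we need no
bound on the index.

\begin{thm}[Serre]\label{open}
The image of $G_K$ in $\gl(T_2E)\simeq\gl_2(\zz_2)$ is open.
\end{thm}
\begin{proof}
See \cite[Chapter IV, \S2.2]{abelian}.
\end{proof}

\section{The Effective Chebotarev Theorem}

\begin{thm}[Lagarias--Odlyzko, Serre]\label{cheb}
Let $M/\qq$ be a Galois extension of degree $d$, unramified at the primes not
dividing an integer $m\ge2$.
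\begin{enumerate}
\item[(a)] Each element of $\gal(M/\qq)$ is the Frobenius of a prime of $M$
lying over a prime $p\nmid m$ with $\sqrt p\ll d\log(dm)$. The implied
constant is absolute.
\item[(b)] If $X$ exceeds an effective constant depending only on $M$, then
the sum of $\log q$ over the primes $q\le X$ that split completely in $M$ is
at least $X/(2d)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is \cite[Th\'eor\`eme 6]{quelques}; an explicit form is given by
\cite[Corollary 6 and Lemma 7]{maylewang}. Part (b) follows from
\cite[Theorem 1.1]{lo} by partial summation.
\end{proof}

\section{Bounds from a Congruence on One Coset}

In this section $L\supset K$ is a number field, Galois over $\qq$. We let $A$
be either zero or an elliptic curve over $L$ such that $G_L$ acts on $T_2A$
through an abelian group. If $A=0$, all traces attached to $A$ are zero and
$N_A=1$. Constants may depend on $L$ and $A$, but not on $E$. For $s\in G_L$,
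put
\[\delta(s)=\tr(s\mid T_2E)-\tr(s\mid T_2A)\in\zz_2.\]

\begin{lm}\label{deviation}
Let $U$ be an open normal subgroup of $G_L$. There is an open normal subgroup
$U'$ of $G_L$, contained in $U$ with index at most $2^8$, such that every
coset of $U$ contains a coset of $U'$ on which $\delta$ never vanishes.
Moreover, $U'$ contains every element of $U$ that acts trivially on
$T_2E\times T_2A$.
\end{lm}
\begin{proof}
Write $r=(r_E,r_A)\colon G_L\to\End(T_2E)\times\End(T_2A)$ for the Galois
action, and let $R$ be the $\zz_2$-span of $r(U)$. This is a ring, free of
rank at most $8$ over $\zz_2$, and it is stable under conjugation by
$r(G_L)$. Set
\[U'=\ker\big(U\to(R/2R)^\times\big).\]
Only the assertion about $\delta$ remains to be checked.

By Theorem~\ref{open}, the first projection of $R\otimes\qq_2$ is all of
$M_2(\qq_2)$. The second projection is commutative. Hence
$\{X:(X,0)\in R\otimes\qq_2\}$ is a two-sided ideal of $M_2(\qq_2)$
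containing every $XY-YX$, and so it equals $M_2(\qq_2)$. It follows that for
any $g\in G_L$, the linear form
\[f(X,Y)=\tr(r_E(g)X)-\tr(r_A(g)Y)\]
is not identically zero on $R$. Choose $u\in U$ so that
$f(r(u))=\delta(gu)$ has the least possible $2$-adic valuation $t$. Then $t$
is finite and $f(R)\subset2^t\zz_2$. For $u'\in U'$ we have
$r(uu')-r(u)\in2R$, and therefore
\[\delta(guu')\equiv\delta(gu)\not\equiv0\pmod{2^{t+1}}.\qedhere\]
\end{proof}

Whenever $S$ is a finite set of primes, we write $k$ for its cardinality and
$P$ for the product of its elements. Since $P\ge k!$, for any fixed $C$ we
have
\begin{equation}\label{eq:absorb}
C^k\ll P^\epsilon,
\end{equation}
with a constant depending only on $C$ and $\epsilon$.

\begin{prop}\label{coset}
Let $S$ be a finite set of primes, and let $g\in G_L$. Suppose that for each
$\ell\in S$ there is a normal subgroup $U_\ell\subset G_L$ of index at most
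$24$, containing the kernel of the action on $E[\ell]\times A[\ell]$, such
that
\[\tr\rho_{E,\ell}=\tr\rho_{A,\ell}\quad\text{on }gU_\ell.\]
Then $\ell\ll\log N$ for each $\ell\in S$, and $P\ll(\log N)^{1+\epsilon}$.
\end{prop}
\begin{proof}
We may assume $k\ge1$. Apply Lemma~\ref{deviation} to
$U=\bigcap_{\ell\in S}U_\ell$ to obtain a coset $g'U'\subset gU$ on which
$\delta$ never vanishes. Let $M$ be the Galois closure over $\qq$ of the
fixed field of $U'$. It is unramified at the primes not dividing
$m=N\cdot P\cdot N_A\cdot|\Delta_L|$, where $\Delta_L$ is the discriminant
of $L$. With $n=[L:\qq]$, its degree $d$ satisfies
\[d\le n\,(2^8\cdot24^k)^n\le C^k\]
for a constant $C$ depending only on $n$.

By Theorem~\ref{cheb}(a), $g'|_M$ is the Frobenius of a prime of $M$ over
some $p\nmid m$ with $\sqrt p\ll C^{2k}\log(NP)$. Let $v$ be the prime of $L$
below it. Since $g'$ fixes $L$, we have $\nm v=p$, and we may take
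$\frob_v\in g'U'$. The integer
\[a_v(E)-a_v(A)=\delta(\frob_v)\]
is then nonzero. It is divisible by every $\ell\in S$, because
$\frob_v\in gU_\ell$. Thus
\[P\le4\sqrt p\ll C^{2k}\log(NP).\]
By \eqref{eq:absorb}, the right side is $\ll P^\epsilon\log N$ for every
$\epsilon>0$, which gives the bound on $P$. The same inequality for the set
$\{\ell\}$ reads $\ell\ll\log N+\log\ell$, whence $\ell\ll\log N$.
\end{proof}

\section{The Two Kinds of Exceptional Primes}\label{sec:kinds}

In this section we assume that $K/\qq$ is Galois, with group $\Gamma$. Let
$H$ be the Hilbert class field of $K$. It is Galois over $\qq$, and is
ramified at the same rational primes as $K$.

Independently of $E$, fix a prime $p_0\ge5$ that splits completely in $H$,
and a prime $v_0$ of $K$ above it. Then $v_0$ is principal, and we fix a
generator $x_0$. Let $B$ be the finite set consisting of $\pm1$ and the roots
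of the polynomials $X^2-aX+p_0$ with $a\in\zz$ and $a^2\le4p_0$.

\begin{defi}
A prime $\ell\ge7$ is \emph{admissible} if it divides neither $p_0\Delta_K$
nor the norm of any nonzero algebraic integer of the form
\[\prod_{\sigma\in\Gamma}\sigma(x_0)^{n_\sigma}-\beta^{12},
\qquad n_\sigma\in\{0,\dots,12\},\quad\beta\in B.\]
\end{defi}

The inadmissible primes form a finite set that can be computed from $K$. For
each $\ell$ we fix a prime $\lambda$ of the ring of all algebraic integers
above $\ell$, and identify its residue field with~$\fbar_\ell$.

\subsection{The Reducible Case}

We begin by recalling some classical local theory. The local reciprocity map
$\rec$ is normalized to send uniformizers to arithmetic Frobenius elements.

\begin{lm}\label{local}
Let $\kk$ be a finite extension of $\qq_q$, with ramification index $e$ and
residue field $\kappa$, and let $E$ be an elliptic curve over $\kk$. In (b)
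and (c), let $\psi$ be a one-dimensional Jordan--H\"older factor of the
$G_\kk$-module $E[\ell]\otimes\fbar_\ell$.
\begin{enumerate}
\item[(a)] If $q\ge5$, then $E$ is semistable over any extension of $\kk$
with relative ramification index $12$.
\item[(b)] If $q\ne\ell$, then $\psi^{12}$ is unramified.
\item[(c)] If $q=\ell$ and $E$ is semistable, then there are integers
$0\le n_\tau\le e$, indexed by the embeddings
$\tau\colon\kappa\to\fbar_\ell$, such that
$\psi(\rec_\kk x)=\prod_\tau\tau(\bar x)^{-n_\tau}$ for every unit $x$ with
residue $\bar x$.
\end{enumerate}
\end{lm}
\begin{proof}
For (a), over such an extension an equation $y^2=x^3+ax+b$ can be rescaled so
that $a$ and $b$ are integral and one of them is a unit. The reduced cubic
then has no triple root.

For (b), either $E$ is a twist of a Tate curve by a character of order at
most $2$, or it has potentially good reduction. In the latter case inertia
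acts through automorphisms of the reduced curve \cite[\S2]{serretate}, and
these have order $1$, $2$, $3$, $4$ or $6$.

For good reduction, (c) is Raynaud's theorem
\cite[Corollaire 3.4.4]{raynaud} that on inertia $\psi$ is a product of the
fundamental characters of its level, with exponents in $[0,e]$. That level
divides $[\kappa:\ff_\ell]$, because $\psi$ extends to $G_\kk$. The
translation into class field theory is \cite[\S1.5]{serre}. For
multiplicative reduction, $\psi$ is $1$ or $\chi_\ell$ on inertia, and we take
all $n_\tau=0$ or all $n_\tau=e$.
\end{proof}

We also need the CM curves attached to $K$. Let $F$ be one of the finitely
many imaginary quadratic subfields of $K$. The Hilbert class field of $F$
lies in $H$, since its compositum with $K$ is abelian and unramified over
$K$. By the theory of complex multiplication
\cite[Chapter II, \S\S4, 9, 10]{silverman}, we may therefore fix an elliptic
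curve $A_F/H$ with $\End_H(A_F)=\oo_F$ and the following property. For every
$\ell$, the group $G_H$ acts on $T_\ell A_F$ through
$(\oo_F\otimes\zz_\ell)^\times$, and at a prime $w\nmid\ell$ of good
reduction, $\frob_w$ acts as a generator $\pi_w\in\oo_F$ of the ideal
$\nm_{H/F}w$. Reduction modulo $\lambda$ gives a constituent $\phi_\ell$ of
$A_F[\ell]\otimes\fbar_\ell$ with $\phi_\ell(\frob_w)=\pi_w\bmod\lambda$.

\begin{lm}\label{types}
One can choose a constituent $\psi_\ell$ of $E[\ell]\otimes\fbar_\ell$ for
each admissible reducible prime $\ell$ in such a way that one of the
following holds for all these $\ell$ simultaneously:
\begin{enumerate}
\item (Multiplicative Type) $\psi_\ell^{12}=1$ on $G_H$.
\item (Supersingular Type) $\psi_\ell^{12}=\chi_\ell^6$ on $G_H$.
\item (Ordinary Type) $\psi_\ell^{12}=\phi_\ell^{12}$ on $G_H$, for an
imaginary quadratic field $F\subset K$ independent of $\ell$.
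\end{enumerate}
\end{lm}
\begin{proof}
Let $\ell$ be admissible and reducible, and let $\psi$ be either constituent.
By Lemma~\ref{local}(b), we may view $\psi^{12}$ as a character of the ideals
of $K$ prime to $\ell$. We claim that there are integers
$0\le n_\sigma\le12$ with
\begin{equation}\label{eq:rec}
\psi^{12}(x\oo_K)=\prod_{\sigma\in\Gamma}\sigma(x)^{n_\sigma}\bmod\lambda
\qquad\text{for all $x\in\oo_K$ prime to $\ell$.}
\end{equation}
Indeed, for a prime $u\mid\ell$ of $K$, the field $\kk=K_u(\ell^{1/12})$ has
absolute ramification index $12$ and the same residue field as $K_u$. Since
$\nm_{\kk/K_u}x=x^{12}$, parts (a) and (c) of Lemma~\ref{local} give
\[\psi^{12}(\rec_{K_u}x)=\psi(\rec_\kk x)=\prod_\tau\tau(\bar x)^{-n_{u,\tau}},
\qquad 0\le n_{u,\tau}\le12.\]
As $\ell$ is unramified in $K$, the maps $x\mapsto\tau(\bar x)$, over all
pairs $(u,\tau)$, are the maps $x\mapsto\sigma(x)\bmod\lambda$, each
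occurring once. The even power $\psi^{12}$ is trivial at the infinite places,
so \eqref{eq:rec} follows from Artin reciprocity.

Next we find the exponents by evaluating at $v_0$. We have
$K_{v_0}=\qq_{p_0}$, and $E$ is semistable over the totally ramified
extension $\qq_{p_0}(p_0^{1/12})$. Let $s\in G_K$ be a Frobenius element of
that extension. There is a $\beta\in B$, independent of $\ell$, whose
reduction is an eigenvalue of $\rho_{E,\ell}(s)$. If the reduction of $E$ is
multiplicative, then $\beta=\pm1$. If it is good, we take for $\beta$ a root
of the Frobenius polynomial $X^2-aX+p_0$ that is a non-unit at a fixed place
of $\bar K$ above $v_0$. Let $\psi_\ell$ be a constituent with
$\psi_\ell(s)=\beta\bmod\lambda$. Taking $\psi=\psi_\ell$ and $x=x_0$ in
\eqref{eq:rec} gives a congruence, which admissibility turns into the
equality
\[\prod_{\sigma\in\Gamma}\sigma(x_0)^{n_\sigma}=\beta^{12}.\]
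The primes $\sigma v_0$ are distinct. So $\beta^{12}$ lies in $K$, and
$n_\sigma$ is its valuation at $\sigma v_0$. There are three cases.
\begin{enumerate}
\item If $\beta=\pm1$, then every $n_\sigma$ is $0$.
\item If $a=0$, then $\beta^{12}=p_0^6$ and every $n_\sigma$ is $6$.
\item If $a\ne0$, then $p_0\nmid a$, because $|a|\le2\sqrt{p_0}<p_0$. So in
the imaginary quadratic field $F=\qq(\beta)$, the elements $\beta$ and
$\bar\beta=a-\beta$ generate distinct primes of norm $p_0$. In particular
$\beta^{12}\notin\qq$, and hence $F=\qq(\beta^{12})\subset K$. Since $v_0$
divides $\beta$, we have $n_\sigma=12$ for $\sigma\in\gal(K/F)$ and
$n_\sigma=0$ otherwise.
\end{enumerate}
The product in \eqref{eq:rec} is accordingly $1$, $\nm_{K/\qq}(x)^6$, or
$\nm_{K/F}(x)^{12}$.

Finally, let $w\nmid\ell$ be a prime of $H$, of good reduction for $A_F$ in
the third case. The ideal $\nm_{H/K}w$ is principal, say generated by $x$,
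and $\psi_\ell^{12}(\frob_w)=\psi_\ell^{12}(x\oo_K)$. We have
$\nm_{K/\qq}(x)^6=(\nm w)^6$. In the third case we also have
$\nm_{K/F}(x)^{12}=\pi_w^{12}$, since $\nm_{K/F}(x)$ and $\pi_w$ generate the
same ideal and the units of $F$ have order dividing $12$. Thus the stated
identity holds at $\frob_w$, and by density it holds on $G_H$.
\end{proof}

The first two types are usually ruled out for large $\ell$, the first by
Merel's theorem and the second by a separate application of GRH (see
\cite{david,lvdet}). Our bounds may depend on $N$, so we do not need to rule
them out.

\begin{prop}\label{red}
Let $S$ be a finite set of admissible reducible primes. Then $\ell\ll\log N$
for each $\ell\in S$, and $P\ll(\log N)^{1+\epsilon}$.
\end{prop}
\begin{proof}
We go through the types of Lemma~\ref{types}.

\emph{Multiplicative Type.} Consider the primes $q\le P$ that split
completely in $H$ and do not divide $NP$. For each of them choose a prime
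$w\mid q$ of $H$, and put $a=a_w(E)$ and $\zeta_\ell=\psi_\ell(\frob_w)$.
Then $\zeta_\ell^{12}=1$ and $a=\zeta_\ell+q\zeta_\ell^{-1}$ in $\fbar_\ell$,
that is,
\[q=\zeta_\ell(a-\zeta_\ell)\quad\text{in }\fbar_\ell
\qquad(\ell\in S).\]
So $a$ and $(\zeta_\ell)_{\ell\in S}$ determine $q$ modulo $P$, and hence
determine $q$. As $|a|\le2\sqrt P$, there are at most $12^k(4\sqrt P+1)$ such
primes $q$. We may suppose $P$ is large enough for Theorem~\ref{cheb}(b) to
apply with $M=H$ and $X=P$. Using \eqref{eq:absorb}, we get
\[\frac{P}{2[H:\qq]}\le\log(NP)+12^k(4\sqrt P+1)\log P\ll\log N+P^{3/4}.\]
Therefore $P\ll\log N$, which gives both assertions.

\emph{Supersingular Type.} Let $\theta_\ell=\psi_\ell^2\chi_\ell^{-1}$ be the
ratio of the two constituents, restricted to $G_H$. Then $\theta_\ell^6=1$
and
\[(\tr\rho_{E,\ell})^2=\chi_\ell\cdot(\theta_\ell+2+\theta_\ell^{-1}).\]
The primes of $S$ are unramified in $H$, so $H\cap\qq(\mu_P)=\qq$. We can thus
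choose $\gamma\in G_H$ with $\chi_\ell(\gamma)$ a nonsquare in $\ff_\ell$ for
every $\ell\in S$. Put $g=\gamma^3$, so that $\theta_\ell(g)=\pm1$. If
$\theta_\ell(g)=1$, then the nonsquare $4\chi_\ell(g)$ would be the square of
$\tr\rho_{E,\ell}(g)\in\ff_\ell$. Hence $\theta_\ell(g)=-1$, and
$\tr\rho_{E,\ell}$ vanishes on $g\ker\theta_\ell$. Apply
Proposition~\ref{coset} with $L=H$, $A=0$ and $U_\ell=\ker\theta_\ell$.

\emph{Ordinary Type.} The kernel $U_\ell\subset G_H$ of
$\psi_\ell\phi_\ell^{-1}$ has index at most $12$. On this kernel,
\[\tr\rho_{E,\ell}=\psi_\ell+\chi_\ell\psi_\ell^{-1}
=\phi_\ell+\chi_\ell\phi_\ell^{-1}=\tr\rho_{A_F,\ell}.\]
Apply Proposition~\ref{coset} with $L=H$, $A=A_F$ and $g=1$.

The field $H$ and the finitely many curves $A_F$ were chosen in terms of $K$
alone, so all the constants depend only on $K$ and $\epsilon$.
\end{proof}

\subsection{The Irreducible Case}\label{sec:irred}

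\begin{prop}\label{irred}
Let $S$ be a finite set of admissible exceptional primes, none of them
reducible. Then $\ell\ll\log N$ for each $\ell\in S$, and
$P^{3/8}\ll(\log N)^{1+\epsilon}$.
\end{prop}
\begin{proof}
Let $\ell\in S$, and let $G$ be the image of $\rho_{E,\ell}$. Since $\ell$ is
unramified in $K$, we have $\det G=\ff_\ell^\times$. As $\ell$ is
exceptional, $G$ therefore does not contain $\slg_2(\ff_\ell)$. Also, the
determinant modulo squares gives the projective image of $G$ a quotient of
order $2$, which excludes $A_4$ and $A_5$. Lemma~\ref{dickson} leaves two
cases.

If $G$ lies in the normalizer of a Cartan subgroup, let $U_\ell\subset G_K$ be
the preimage of that Cartan subgroup. It has index $2$. The other coset acts
by antidiagonal matrices in a suitable basis over $\fbar_\ell$, so the trace
vanishes there.

If the projective image is $S_4$, let $U_\ell$ be the kernel of the
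projective representation. It has index $24$. A nonscalar $2\times2$ matrix
with scalar square has trace zero, so the trace vanishes on the $9$ cosets
corresponding to the involutions of $S_4$.

In both cases, the cosets of $U_\ell$ on which $\tr\rho_{E,\ell}$ vanishes
identically form a set $Z_\ell\subset G_K$ of normalized Haar measure at
least $3/8$. Proposition~\ref{coset} with $L=K$ and $A=0$, applied to
$\{\ell\}$ and any $g\in Z_\ell$, gives $\ell\ll\log N$.

For the product, put $S_g=\{\ell\in S:g\in Z_\ell\}$. The average of
$\sum_{\ell\in S_g}\log\ell$ over $g\in G_K$ is at least $\frac38\log P$. So
for some $g$, the product of the primes in $S_g$ is at least $P^{3/8}$. Apply
Proposition~\ref{coset} to this $g$ and the set $S_g$.
\end{proof}

\section{The Effective Bound}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
When $K$ is replaced by its Galois closure over $\qq$, exceptional primes
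remain exceptional, and $N$ is replaced by a divisor of $N$. So we may assume
that $K/\qq$ is Galois, as in Section~\ref{sec:kinds}.

The product of the inadmissible primes is $\ll1$. By Propositions~\ref{red}
and~\ref{irred}, every admissible exceptional prime is $\ll\log N$. In
particular there are finitely many of them. The same two propositions then
show that their product is
\[\ll(\log N)^{1+\epsilon}\cdot(\log N)^{\frac83(1+\epsilon)}
=(\log N)^{\frac{11}{3}(1+\epsilon)}.\]
Taking $\epsilon=1/11$ gives the exponent $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cs}
I.~Chen and J.~Swidinsky, \emph{Improved bounds for Serre's open image
theorem}, arXiv:2501.00202.

\bibitem{david}
A.~David, \emph{Caract\`ere d'isog\'enie et crit\`eres
d'irr\'eductibilit\'e}, arXiv:1103.3892.

\bibitem{faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

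\bibitem{lo}
J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev
density theorem}, in: Algebraic Number Fields, Academic Press, 1977,
409--464.

\bibitem{lv}
E.~Larson and D.~Vaintrob, \emph{On the surjectivity of Galois
representations associated to elliptic curves over number fields},
arXiv:1204.0046.

\bibitem{lvdet}
E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois
representations associated to abelian varieties}, arXiv:1110.0255.

\bibitem{mw}
D.~W. Masser and G.~W\"ustholz, \emph{Galois properties of division fields of
elliptic curves}, Bull. London Math. Soc. \textbf{25} (1993), 247--254.

\bibitem{maylewang}
J.~Mayle and T.~Wang, \emph{On the effective version of Serre's open image
theorem}, arXiv:2109.08656.

\bibitem{merel}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps
de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

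\bibitem{momose}
F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio
Math. \textbf{97} (1995), 329--348.

\bibitem{raynaud}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc.
Math. France \textbf{102} (1974), 241--280.

\bibitem{rbkm}
C.~J. Rodrigues, D.~Banerjee, K.~Kishore and S.~K. Mallick, \emph{An explicit
version of Serre's open image theorem for Galois number fields},
arXiv:2611.19556.

\bibitem{abelian}
J.-P. Serre, \emph{Abelian $\ell$-adic Representations and Elliptic Curves},
Benjamin, 1968.

\bibitem{serre}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{quelques}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de
Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{oeuvres}
J.-P. Serre, \emph{\OE uvres}, vol.~III, Springer, 1986.

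\bibitem{serretate}
J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of
Math. \textbf{88} (1968), 492--517.

\bibitem{silverman}
J.~H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves},
Springer, 1994.

\bibitem{turcas}
G.~C. \c{T}urca\c{s}, \emph{On Serre's uniformity question and the
Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem{products}
\emph{An explicit open image theorem for products of abelian varieties of
$\mathrm{GL}_2$-type}, preprint, arXiv:2612.49910.

\end{thebibliography}

\end{document}
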